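\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\def\oM{{\overline{\mathcal{M}}}}
\def\B{\mathcal{B}}
\def\O{\mathcal{O}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Pic{\mathrm{Pic}}
\def\Id{\mathrm{Id}}

\title{Tautological points on the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth curve of genus at least $2$ on an abelian surface or on
an Enriques surface defines a tautological zero-cycle on the moduli space of stable
curves. This answers a question of Pandharipande and Schmitt and completes the proof
of their conjecture on Enriques surfaces. The main tool is a lemma saying that the
class of a nodal curve depends on its nodes only through the rational equivalence
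class of the double point cycle.

The same lemma implies that complete intersection curves of high degree in an
arbitrary smooth projective variety are tautological. In the opposite direction, we
show that in positive genus the number of points needed to complete a given moduli
point to a tautological cycle grows linearly with the number of markings.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we study which curves give \emph{tautological points}, that is, points
of the moduli space $\oM_{g,n}$ whose class in the Chow group belongs to the
tautological ring.

The Chow group of zero-cycles on $\oM_{g,n}$ can be very large. Already $\oM_{1,11}$
carries a holomorphic form, so its group of zero-cycles has infinite rank by the
method of Mumford~\cite{mum}. On the other hand, Graber and Vakil proved that the
tautological part of this group always has rank one~\cite{gv}. So it is natural to
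ask which geometric properties of a curve force its class to be tautological.

This problem was taken up by Pandharipande and Schmitt in~\cite{ps}. They proved that
smooth curves on K3 surfaces are tautological, as are smooth curves of positive
anticanonical degree on rational surfaces. They conjectured the same for Enriques
surfaces~\cite[Conjecture~5.1]{ps} and raised the question for abelian surfaces and
for canonical curves on surfaces of general type.

For Enriques surfaces they proposed a strategy. They showed that an irreducible nodal
curve of geometric genus $1$ is always tautological, because the quotient of the
relevant moduli space by the relabelings of the nodes and of their branches is
rational. It remained to find such a curve in a given linear system. Ciliberto,
Dedieu, Galati, and Knutsen did this in~\cite{cdgk3} for all classes that are not
numerically divisible by $2$, which proved the conjecture for these classes.

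For abelian surfaces this strategy is not available. A general abelian surface
contains no curves of geometric genus less than $2$, and the moduli spaces of
polarized abelian surfaces are not unirational in general~\cite{gri}. So one can
neither degenerate the curve far enough inside the surface, nor move the surface in a
rational family.

Our approach is to use the relabeling symmetry at the level of cycles. A nodal curve
is obtained from its normalization $C$ by gluing pairs of points, and these pairs form
a zero-cycle on $C\times C$. We prove that the class of the nodal curve does not change
when this cycle is replaced by a rationally equivalent one. For a curve on a surface
the cycle is computed by intersection theory, and it is often equivalent to a multiple
of a single point.

Our main result is that all smooth curves of genus at least $2$ on abelian and Enriques
surfaces are tautological. When we apply the same argument to plane models, we find
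that any curve becomes tautological after we attach to it a union of rational curves of
sufficiently large arithmetic genus. It follows that complete intersections of high
degree are tautological in every smooth projective variety. This covers the
$m$-canonical curves on a minimal surface of general type for large $m$. The case of
canonical curves, $m=1$, remains open.

Finally, Pandharipande and Schmitt measured how far the points of $\oM_{g,n}$ are from
being tautological by a number $T(g,n)$. They proved that it grows at most linearly in
$n$ and asked whether it could be bounded. We show that linear growth is the correct
answer for every $g\geq 1$.

\subsection{Organization of the paper}

Section~\ref{sec-cycles} collects the facts about zero-cycles that we use. In
Section~\ref{sec-pairs} we associate a class to a curve with several pairs of points.
The theorems are stated in Section~\ref{sec-results} and proved in
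Sections~\ref{sec-main}--\ref{sec-T}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Zero-cycles on the moduli space of curves}\label{sec-cycles}

In this section we fix the notation and recall the standard ways to compare the classes
of two curves. We work over $\C$, all Chow groups have rational coefficients, and smooth
curves are assumed to be connected and projective.

\subsection{Tautological points}

We identify $A_0(\oM_{g,n})$ with the Chow group of the coarse moduli space, so the
class of any point has degree $1$.

Let us call a nodal curve \emph{totally degenerate} if all its irreducible components
have geometric genus $0$. Such a stable curve lies in the image of the gluing map
$\oM_{0,2g+n}\to\oM_{g,n}$: it is enough to normalize the nodes outside a spanning tree
of the dual graph. Since $\oM_{0,2g+n}$ is rational, all totally degenerate curves in
$\oM_{g,n}$ have the same class $o_{g,n}$. In particular, this class is invariant under
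permutations of the marked points.

The class $o_{g,n}$ spans the group of tautological zero-cycles, see~\cite{gv}
and~\cite[Section~1.2]{ps}. So a stable curve is tautological if and only if its class
is equal to $o_{g,n}$.

\subsection{Three rules}\label{rules}

\subsubsection{Gluing}
The class of a curve glued from several stable pointed curves is the push-forward of the
external product of their classes. Hence it does not change if we replace one of the
pieces by another pointed curve of the same class. A curve glued from tautological pieces
is tautological.

\subsubsection{Rational families}
If $U$ is a unirational variety with a morphism to $\oM_{g,n}$, then all points in the
closure of the image have the same class. For example, all connected nodal members of a
linear system on a surface have the same class (we pass to stable models when necessary).
Also, all points of $\oM_{1,1}$, $\oM_2$, and $\oM_{2,1}$ are tautological.

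\subsubsection{Specialization}
The tautological points form a countable union of closed subsets~\cite[Section~2]{ps}.
So, if the very general member of an irreducible family is tautological, then all its
members are.

\subsection{Plane curves}

We need the following elementary case of the results of~\cite{ps} on rational surfaces.

\begin{lemma}\label{plane}
A nodal plane curve of degree $a\geq 3$ with $s$ distinct smooth marked points,
$1\leq s\leq a+1$, is tautological.
\end{lemma}

\begin{proof}
Any $s\leq a+1$ distinct points impose independent conditions on curves of degree $a$. So
the curves with $s$ distinct points form a projective bundle over the configuration space
of $\P^2$. This variety is rational, and it contains a union of $a$ general lines with $s$
smooth marked points.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Construction of classes from pairs of points}\label{sec-pairs}

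In this section $C$ is a smooth curve of genus $g\geq 1$. We explain how to mark and glue
points of $C$ that are allowed to coincide.

\subsection{Colliding points}\label{colliding}

The Fulton--MacPherson space $C[s]$ is smooth and projective, and it maps birationally to
$C^s$, see~\cite{fm}. Therefore $A_0(C[s])=A_0(C^s)$. The morphism $C[s]\to\oM_{g,s}$ gives
a linear map
\begin{equation}
A_0(C^s)\to A_0(\oM_{g,s}),\qquad [x_1,\dots,x_s]\mapsto [C;x_1,\dots,x_s].
\end{equation}
To represent $[C;x_1,\dots,x_s]$, we attach to $C$ a stable tree of rational curves at each
point where several $x_i$ coincide, and we put the corresponding marked points on this tree.
The choice of the trees does not matter. In particular, if distinct marked points on a family
of smooth curves converge to $x_1,\dots,x_s\in C$, then the stable limit has the class
$[C;x_1,\dots,x_s]$.

\subsection{Double point cycle}

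Take points $p_1,\dots,p_n$ and pairs of points $(x_1,y_1),\dots,(x_m,y_m)$ on $C$, where
$m\geq 1$. We mark all these points and glue $x_j$ to $y_j$ for each $j$. We denote the
resulting class by
\begin{equation}\label{class}
\langle C;p_1,\dots,p_n\mid (x_1,y_1),\dots,(x_m,y_m)\rangle\in A_0(\oM_{g+m,n}).
\end{equation}
If all the points are distinct, it is the class of an irreducible curve with $m$ nodes. The
\emph{double point cycle} of the collection of pairs is
\begin{equation}
D=\sum_{j=1}^m\bigl([x_j,y_j]+[y_j,x_j]\bigr)\in A_0(C\times C).
\end{equation}

\subsection{Example in low genus}\label{example}

Let $n=0$ and let all pairs be equal to $(e,e)$, so that $D=2m[e,e]$. Then~\eqref{class} is
represented by the curve $(C,e)$ with a totally degenerate curve of genus $m$ attached at $e$.
If $g\leq 2$, both pieces are tautological, and so is the class~\eqref{class}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

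\section{Curves on surfaces, complete intersections, and sums of points}\label{sec-results}

In this section we state our results.

\subsection{Abelian and Enriques surfaces}

\begin{theorem}[Main Theorem]\label{thm-main}
A smooth curve of genus $g\geq 2$ on an abelian surface or on an Enriques surface is a
tautological point of $\oM_g$.
\end{theorem}

An unramified abelian cover of a genus $2$ curve is the preimage of this curve under an isogeny
onto its Jacobian. This gives

\begin{corollary}
Every connected unramified abelian cover of a smooth curve of genus $2$ is tautological.
\end{corollary}

\subsection{Stabilization and complete intersections}

Let us put
\begin{equation}
N(g,n)=\binom{2g+n+1}{2}.
\end{equation}

\begin{theorem}\label{thm-stab}
Take any point of $\oM_{g,n}$, $n\geq 1$, and attach at its first marked point a totally
degenerate two-pointed stable curve of genus $N=N(g,n)$. The resulting point of $\oM_{g+N,n}$
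is tautological.
\end{theorem}

Let $X$ be a smooth projective variety of dimension $r+1\geq 2$, and let $H$ be a globally
generated line bundle on $X$ with $d=H^{r+1}>0$. By Bertini's theorem, $r$ general members of
$|H|$ cut out a smooth connected curve. We denote its genus by $h$.

\begin{theorem}\label{thm-ci}
Let $C\subset X$ be a smooth curve of genus at least $2$ that is a complete intersection of
members of $|m_1H|,\dots,|m_rH|$. If $\max m_i>2h+d+2$, then $C$ is tautological.
\end{theorem}

\begin{corollary}\label{cor-surface}
Let $L$ be an ample line bundle on a smooth projective surface, or the canonical bundle of a
minimal surface of general type. For all sufficiently large $m$, every smooth curve in $|mL|$
is tautological.
\end{corollary}

\subsection{Sums of points}

Following~\cite{ps}, let $T(g,n)$ be the least number $T$ such that for every $Q_1\in\oM_{g,n}$
there exist $Q_2,\dots,Q_T\in\oM_{g,n}$ with $[Q_1]+\dots+[Q_T]=T\cdot o_{g,n}$.

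\begin{theorem}\label{thm-T}
For every $g\geq 1$ there is a constant $\gamma_g>0$ such that $T(g,n)\geq\gamma_g n$ for all $n$.
\end{theorem}

\subsubsection{Organization of the proofs}

In Section~\ref{sec-main} we prove that the class~\eqref{class} depends on the pairs only through
$D$. In Section~\ref{sec-surfaces} we degenerate a curve on an abelian or Enriques surface to a
nodal curve with components of genus at most $2$. Then we move all nodes on each non-rational
component to a single point, as in Section~\ref{example}.

In Section~\ref{sec-stab} we go in the other direction. We start with many pairs placed at a
single point and spread them into the nodes of a plane model. This proves Theorem~\ref{thm-stab}.
Theorem~\ref{thm-ci} follows, because a complete intersection degenerates to a curve whose
components have bounded genus and whose dual graph has many loops.

Section~\ref{sec-T} is independent of Sections~\ref{sec-main}--\ref{sec-stab}. There we use
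holomorphic forms to reduce Theorem~\ref{thm-T} to linear algebra.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Main Lemma}\label{sec-main}

\subsection{Statement}

\begin{lemma}[Main Lemma]\label{main-lemma}
Fix $C$ and $p_1,\dots,p_n$. Two collections of pairs with the same double point cycle in
$A_0(C\times C)$ give the same class~\eqref{class}.
\end{lemma}

\subsection{Symmetric maps}

We start with a form of Newton's identities for zero-cycles. Identities of this kind are well
known; for instance, Voisin uses them on abelian varieties in~\cite{voi2}.

\begin{lemma}\label{newton}
Let $Y$ be a projective variety, and let $\Phi$ be a linear map from $A_0(Y^m)$ to a $\Q$-vector
space that is invariant under $S_m$. Then $\Phi[y_1,\dots,y_m]$ depends only on
$z=[y_1]+\dots+[y_m]\in A_0(Y)$.
\end{lemma}

\begin{proof}
For a partition $P$ of the set $\{1,\dots,m\}$ into $|P|$ blocks, let
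$\Delta_P\colon Y^{|P|}\to Y^m$ be the corresponding diagonal. Then
\begin{equation}
\Delta_{P*}\bigl(z^{\times |P|}\bigr)=\sum_u\,[y_{u(1)},\dots,y_{u(m)}],
\end{equation}
where $u$ runs over the maps of $\{1,\dots,m\}$ to itself that are constant on the blocks of $P$.
M\"obius inversion on the lattice of partitions extracts the injective maps:
\begin{equation}
\sum_{u\in S_m}[y_{u(1)},\dots,y_{u(m)}]
=\sum_P\;\prod_{b\in P}(-1)^{|b|-1}(|b|-1)!\cdot\Delta_{P*}\bigl(z^{\times |P|}\bigr).
\end{equation}
External products and push-forwards respect rational equivalence, so the right hand side depends
only on $z$. The value of $\Phi$ on the left hand side is $m!\,\Phi[y_1,\dots,y_m]$.
\end{proof}

\subsection{Proof of Main Lemma}

As a function of the pairs, the class~\eqref{class} is given by a linear map on
$A_0((C\times C)^m)$. The glued curve does not change when we permute the pairs or exchange $x_j$
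with $y_j$. The Chow group of a quotient by a finite group is the space of
coinvariants~\cite[Example~1.7.6]{ful}. Hence our map factors through an $S_m$-invariant map on
$A_0(Y^m)$, where $Y=C^{(2)}$ is the symmetric square of $C$. By Lemma~\ref{newton}, its value
depends only on $\sum_j[x_j+y_j]\in A_0(C^{(2)})$. This cycle is one half of the push-forward of
$D$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{thm-main}}\label{sec-surfaces}

\subsection{Reduction to a very general surface}

Let $C\subset S$ be our curve and let $L=\O_S(C)$. Since $K_S$ is numerically trivial, we have
$L^2=2g-2>0$. So $L$ is nef and big, and its higher cohomology vanishes. Therefore $C$ deforms
along with any deformation of $(S,L)$. By the specialization rule, we may assume that $(S,L)$ is
very general in its deformation class. Note that $L$ is ample in the abelian case. In the Enriques
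case $L$ extends to all deformations of $S$, since $H^2(\O_S)=0$, and it becomes ample on a very
general one, since such a surface has no $(-2)$-curves.

Now it is enough to find one connected nodal curve in $|L|$ that is tautological.

\subsection{Abelian surfaces}

We may assume that $g\geq 3$. Knutsen and Lelli-Chiesa proved that for a general polarized abelian
surface $(S,L)$ of any type, the system $|L|$ contains an irreducible nodal curve of geometric
genus $2$, see~\cite{kl}. Let $f\colon X\to S$ be its normalization, and let $D$ be the double point
cycle of its $m=g-2$ nodes. We compute $D$.

Let $J$ be the Jacobian of $X$, and consider the difference map
\begin{equation}
s\colon X\times X\to J,\qquad s(x,y)=\O_X(x-y).
\end{equation}
There is a homomorphism $\phi\colon J\to S$ such that $\phi(s(x,y))=f(x)-f(y)$. It is an isogeny,
since the curve $f(X)$ is ample. We have $s(x,y)=0$ only for $x=y$. Hence the ordered pairs of
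distinct points with $f(x)=f(y)$ are exactly the points of $s^{-1}(\ker\phi\setminus\{0\})$. At each
of them $\phi\circ s$ is \'etale, because the two branches of a node are transversal. So $s$ is
\'etale there too, and
\begin{equation}\label{D-abelian}
D=\sum_{\tau\in\ker\phi\setminus\{0\}}s^*[\tau].
\end{equation}

Multiplication by a non-zero integer on $J$ induces an automorphism of $A_0(J)$, see~\cite{bea}.
Therefore all torsion points of $J$ have the same class, and we can compute $s^*[\tau]$ at any torsion
point we like. Take two distinct Weierstrass points $w,w'$ and put $\tau_0=\O_X(w-w')$. The condition
$s(x,y)=\tau_0$ means that $x+w'\sim y+w$. These two divisors are either equal or both canonical, so
$(x,y)$ is $(w,w')$ or $(w',w)$. The map $s$ is \'etale at both points, since $w$ and $w'$ have
different images under the canonical map. Finally, $2w\sim 2w'$ implies that $[w]=[w']$ in $A_0(X)$.
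Thus
\begin{equation}
s^*[\tau]=s^*[\tau_0]=[w,w']+[w',w]=2[w,w].
\end{equation}

By~\eqref{D-abelian}, we obtain $D=2m[w,w]$. Main Lemma implies that $f(X)$ has the class
$\langle X\mid(w,w),\dots,(w,w)\rangle$, which is tautological by Section~\ref{example}.

\subsection{Enriques surfaces, classes not divisible by two}

This case is due to~\cite{ps} and~\cite{cdgk3}; we include the argument since it is short. It is proved
in~\cite{cdgk3} that if $L$ is not numerically divisible by $2$ and $(S,L)$ is general, then $|L|$
contains an irreducible curve with $m=g-1$ nodes. Its normalization $E$ has genus $1$. The surface
$E^{(2)}$ is a $\P^1$-bundle over the genus $1$ curve $\Pic^2(E)$. So any sum of $m$ points on $E^{(2)}$
is rationally equivalent to $m[e+e]$ for some $e\in E$. Hence $D=2m[e,e]$, and we conclude as above.

\subsection{Enriques surfaces, classes divisible by two}

We use the following standard properties of a very general Enriques surface, see~\cite[Chapter~VIII]{bhpv},
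\cite[Lemma~4.3]{cdgk1}, and~\cite{cdgk2}.

\begin{enumerate}
\item Every elliptic pencil has twelve nodal fibers and two double fibers $2E$ and $2E'$. The half-fibers
$E$ and $E'$ are smooth, and $E'\sim E+K_S$.
\item Every effective divisor of positive square is numerically equivalent to a sum of half-fibers.
\item Fibers of two different elliptic pencils have positive intersection number.
\end{enumerate}

Let $L$ be numerically equivalent to $2M$. Then $M$ is effective by Riemann--Roch, so it is numerically a
sum of half-fibers. The only non-trivial numerically trivial line bundle is $K_S$. Therefore $|L|$ contains
a curve of one of the two forms
\begin{equation}\label{two-forms}
F_1+\dots+F_l\qquad\mbox{or}\qquad F_1+\dots+F_l+E+E',
\end{equation}
where each $F_j$ is a fiber of an elliptic pencil (the pencils may repeat), and $E,E'$ are the two half-fibers
of one pencil. For a general choice of the $F_j$ this curve is nodal by Bertini's theorem, and it is connected
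since $L$ is ample.

Now we move the $F_j$ in a general one-parameter family such that each of them tends to a nodal fiber of its
pencil. After a base change, the nodes of~\eqref{two-forms} are sections of this family. The stable limit $Y$
has the same class as $C$, and it is glued from the stable limits of the pointed components. The limit of each
$F_j$ is totally degenerate, since its $j$-invariant tends to infinity. This finishes the proof for the first
curve in~\eqref{two-forms}.

Consider the second one. By Section~\ref{colliding}, the limit of the pointed curve $E$ has a class
$[E;x_1,\dots,x_s]$, where the points glued to the limit of $F_j$ form a divisor linearly equivalent to
$F_j|_E$. Let $R\subset Y$ be a connected component of the union of the limits of the $F_j$. Its class is
tautological, and therefore invariant under permutations of the attaching points. So the class of $Y$ is a
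symmetric function of those $x_i$ that are glued to $R$, and it is given by a linear map on zero-cycles. By
Lemma~\ref{newton}, we can replace these points by any effective divisor in the same linear equivalence class.
Since $E$ has genus $1$, we can take a multiple of one point $e_R$.

By property (3), either there is only one component $R$, or all $F_j$ belong to the same pencil. In the second
case each $R$ comes from a single fiber, and all of them give the same divisor class on $E$. So in both cases we
can choose $e_R=e$ independent of $R$. The class $[E;e,\dots,e]$ is tautological, since it is glued from a point
of $\oM_{1,1}$ and a curve of genus $0$. We do the same for $E'$. Now all pieces are tautological, and
Theorem~\ref{thm-main} is proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs of Theorems~\ref{thm-stab} and~\ref{thm-ci}}\label{sec-stab}

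\subsection{Proof of Theorem~\ref{thm-stab}}

There is nothing to prove for $g=0$. By the specialization rule, it is enough to consider a smooth curve
$(C,p_1,\dots,p_n)$ of genus $g\geq 1$. Put $p=p_1$ and $a=2g+n+2$, so that $N=\binom{a-1}{2}$. The class that
we have to compute is
\begin{equation}\label{to-compute}
\langle C;p_1,\dots,p_n\mid(p,p),\dots,(p,p)\rangle,
\end{equation}
with $N$ pairs.

The bundle $\O_C(ap)$ is very ample. A general projection gives a map $f\colon C\to\P^2$ with
$f^*\O(1)=\O_C(ap)$ that is birational onto a nodal curve $\Gamma$ of degree $a$. This curve has $N-g$ nodes.
Denote the corresponding collection of pairs by $\Pi$ and its double point cycle by $D_f$. Let $\Delta$ be the
diagonal embedding of $C$ and let $N_f$ be the normal bundle of $f$. The double point
formula~\cite[Section~9.3]{ful} gives
\begin{align}
D_f&=(f\times f)^*[\Delta_{\P^2}]-\Delta_*c_1(N_f)\\
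&=a^2[p,p]-\Delta_*(3ap+K_C).\notag
\end{align}

Every line bundle of degree $g$ on $C$ has a section. Applying this to a square root of $K_C+2p$, we find points
$q_1,\dots,q_g$ such that $2\sum q_j\sim K_C+2p$. Let us add the pairs $(q_j,q_j)$ to $\Pi$. We get $N$ pairs
with the double point cycle
\begin{equation}
D_f+\Delta_*(K_C+2p)=(a^2-3a+2)[p,p]=2N[p,p].
\end{equation}
By Main Lemma, the class~\eqref{to-compute} is equal to
\begin{equation}\label{spread}
\langle C;p_1,\dots,p_n\mid\Pi,(q_1,q_1),\dots,(q_g,q_g)\rangle.
\end{equation}

Now keep $\Pi$ fixed and regard~\eqref{spread} as a function of the point $(p_1,\dots,p_n,q_1,\dots,q_g)$. It is
given by a linear map on $A_0(C^{n+g})$. On a dense open subset, it is the class of the curve $\Gamma$ with marked
points $p_i$ and with nodal rational tails attached at the points $q_j$. This class is tautological by
Lemma~\ref{plane}, since $n+g\leq a+1$. The group $A_0(C^{n+g})$ is generated by the points of any dense open
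subset. Hence~\eqref{spread} is always tautological. \qed

\subsection{Removing one component}

We will use Theorem~\ref{thm-stab} in the following form.

\begin{lemma}\label{absorb}
Let $Z$ be a smooth component of a stable curve $Y$, of genus $h\geq 1$, that meets the rest of $Y$ in $d$ points.
Assume that $Z$ meets a connected totally degenerate subcurve $R$ of arithmetic genus greater than $N(h,d)$. Then
the class of $Y$ does not change if we replace $Z$ by a totally degenerate $d$-pointed stable curve $Z'$ of
genus $h$.
\end{lemma}

\begin{proof}
By the gluing rule, we can replace $R$ by any totally degenerate stable curve with the same genus and the same set
of attaching points. Let us choose one in which a two-pointed piece $P$ of genus $N(h,d)$ lies between a point of
$Z\cap R$ and the rest of $R$. Then $Z\cup P$ is tautological by Theorem~\ref{thm-stab}, so it has the same class
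as $Z'\cup P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-ci}}\label{proof-ci}

Take general sections $\ell_0,\dots,\ell_r$ of $H$. The curve $C_0=\{\ell_1=\dots=\ell_r=0\}$ is smooth of genus
$h$, and $\ell_0$ has $d$ simple zeros $b_1,\dots,b_d$ on it. Choose further general sections $\ell_{ij}'$ and put
\begin{equation}
\ell_{ij}(t)=\ell_i+tj\ell_0+t^2\ell'_{ij},\qquad 1\leq i\leq r,\quad 1\leq j\leq m_i.
\end{equation}
Let $Y_t$ be the curve defined by the $r$ equations $\prod_j\ell_{ij}(t)=0$. The sections $\ell_{ij}(1)$ are
general, so for all but finitely many $t$ the curve $Y_t$ is nodal. Its components $C_J(t)$ are smooth curves of
genus $h$ labeled by the tuples $J=(j_1,\dots,j_r)$. Two components meet in $d$ points if their labels differ in
exactly one place, and they are disjoint otherwise. Let $G$ be the graph on the set of labels with this adjacency
relation. It is connected, and it contains a complete graph on $m=\max m_i$ vertices.

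Both $C$ and $Y_t$ belong to a family parametrized by an open subset of $\prod_i|m_iH|$, so they have the same
class. If $h=0$, we are done. Otherwise, consider the stable limit at $t=0$.

Each $C_J(t)$ tends to $C_0$. If $J$ and $J'$ have different entries $j,j'$ in place $i$ only, then the common
points of $C_J(t)$ and $C_{J'}(t)$ are the zeros on $C_J(t)$ of the section
\begin{equation}
(j-j')\ell_0+t(\ell'_{ij}-\ell'_{ij'}).
\end{equation}
So exactly one of them tends to each $b_\nu$. Hence the limit of the pointed curve $C_J(t)$ is a copy of $C_0$ with
a rational tree at each $b_\nu$. For a fixed $\nu$, these trees are glued to each other along the edges of $G$. They
form a connected totally degenerate curve $R_\nu$ of arithmetic genus
\begin{equation}
b_1(G)\geq\binom{m-1}{2}>N(h,d).
\end{equation}

Every copy of $C_0$ meets the rest of the limit curve in $d$ points, and it meets $R_1$. We apply Lemma~\ref{absorb}
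to these copies one after another and obtain a totally degenerate curve. \qed

\subsection{Proof of Corollary~\ref{cor-surface}}

Choose $k$ such that for all $j\geq k$ the bundle $jL$ is globally generated and its general member has positive
genus (for the canonical bundle, see~\cite[Chapter~VII]{bhpv}). Put $H=kL$ and write $mL=m_1H+M$, where $M=jL$ and
$k\leq j<2k$. There are finitely many possible $M$.

Let us add a general curve $C'\in|M|$ to the curve $Y_t$ of Section~\ref{proof-ci}, and put $d'=M\cdot H$. In the
stable limit each copy of $C_0$ meets the rest of the curve in $d+d'$ points. The curve $C'$ meets it in $d'$ points,
since it acquires one rational tree at each point of $C_0\cap C'$. The genus of $R_1$ tends to infinity with $m$. So,
for large $m$, Lemma~\ref{absorb} applies to all copies of $C_0$. After that the complement of $C'$ is connected and
totally degenerate, and it contains $R_1$. Then the lemma applies to $C'$ as well. \qed

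%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{thm-T}}\label{sec-T}

\subsection{A lemma on minors}

The next statement is close in spirit to the bounds for linear subspaces in special position in~\cite{bas}. We need
a version that involves only the minors of large size.

\begin{lemma}\label{minors}
Let $A_1=\Id,A_2,\dots,A_t$ be endomorphisms of a complex vector space $V$ of dimension $v\geq t$. Then
$\sum_i\Lambda^jA_i\neq 0$ for some $j$ with $v-t<j\leq v$.
\end{lemma}

\begin{proof}
Assume the contrary, and put $B_i=A_i-\Id$. If $\Id-P$ has rank less than $t$, then $\det(PA+\Id-P)$ is a linear
combination of the minors of $A$ of size greater than $v-t$. So for every such $P$ we have
\begin{equation}\label{dets}
\sum_{i=1}^t\det(\Id+PB_i)=0.
\end{equation}

For $I\subset\{2,\dots,t\}$, let $U_I$ be the sum of the images of $B_i$, $i\in I$. Choose $I$ with the least value
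of $\dim U_I-|I|$. Then $\dim U_I\leq|I|$, and $\dim(U_{I\cup I'}/U_I)\geq|I'|$ for every $I'$ disjoint from $I$. By
Rado's theorem on independent transversals~\cite{rado}, there are vectors $w_i=B_iv_i$, for
$i\in\{2,\dots,t\}\setminus I$, that are linearly independent modulo $U_I$.

Let $P$ be zero on $U_I$, let $Pw_i=-v_i$, and let $P$ be the identity on a complement of the span of $U_I$ and the
$w_i$. The rank of $\Id-P$ is at most $\dim U_I+t-1-|I|<t$. If $i=1$ or $i\in I$, then $PB_i=0$, and the $i$-th term
of~\eqref{dets} is $1$. For the other $i$ we have $(\Id+PB_i)v_i=0$, and the $i$-th term is $0$. This
contradicts~\eqref{dets}.
\end{proof}

\subsection{Holomorphic forms}\label{forms}

Here we regard the moduli spaces as smooth stacks. Put $\B=\oM_g$ for $g\geq 2$ and $\B=\oM_{1,1}$ for $g=1$. Let $\E$
be the Hodge bundle on $\B$, let $\lambda=\det\E$, and let $\pi\colon\oM_{g,n}\to\B$ be the forgetful map.

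Assume that $n>gk$, and choose $k$ disjoint groups of $g$ points among the points forgotten by $\pi$. Over the locus of
smooth curves in $\B$, the sums of the points in these groups define a map $\alpha$ from $\oM_{g,n}$ to the relative
product $(\Pic^g)^k$. The vertical cotangent bundle of the latter is the pull-back of $\E^{\oplus k}$. The product of a
relative form and a top degree form on the base is an ordinary differential form. So, by pull-back along $\alpha$, a
local section $s$ of
\begin{equation}
\mathcal{F}_j=K_\B\otimes\Lambda^j(\E^{\oplus k})
\end{equation}
gives a form $\omega_s$ of degree $\dim\B+j$.

This form extends holomorphically over the boundary of $\B$. Indeed, the pull-back of an abelian differential $\eta$
from a factor $\Pic^g$ is the sum of the $\eta(x)$ over the points $x$ of the corresponding group. Hence $\omega_s$ is a
sum, over sets $J$ of $j$ forgotten points, of the forms defined by sections of $K_\B\otimes\E^{\otimes J}$. This bundle
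is the direct image of the canonical bundle of the moduli space obtained from $\B$ by adding the marked points $J$. To
see this, one forgets the points one at a time and uses that the direct image of the relative dualizing sheaf is $\E$.
So each summand is the pull-back of a holomorphic form of top degree. The map $s\mapsto\omega_s$ is $\O_\B$-linear, so
$\omega_s$ vanishes at all points lying over a zero of $s$.

\subsection{Supply of sections}\label{supply}

A power of $\lambda$ defines the extended Torelli map $\tau$ from $\B$ to the Satake compactification. On the coarse
space it is birational onto its image. The generic stabilizer of $\B$ acts trivially on $K_\B$ and on
$\E^\vee\otimes\E^\vee$. So these bundles generically coincide with the pull-backs of their direct images under $\tau$.
By Serre's theorem, there are an even integer $c>0$ and a dense open set $U\subset\B$, both depending only on $g$, with
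the following properties.

\begin{enumerate}
\item The bundle $\lambda^c$ is the pull-back of a very ample bundle under $\tau$, and each point of $U$ is the only
point in its fiber of $\tau$.
\item The bundles $K_\B\otimes\lambda^c$ and $\E^\vee\otimes\E^\vee\otimes\lambda^c$ are generated over $U$ by global
sections.
\end{enumerate}

Let $T\geq 1$, $k=2cT$, and $0\leq\rho<T$. We have
\begin{equation}
\mathcal{F}_{gk-2\rho}=K_\B\otimes\lambda^{k}\otimes\Lambda^{2\rho}\bigl((\E^\vee)^{\oplus k}\bigr),
\end{equation}
and the last factor is a quotient of a sum of copies of $(\E^\vee\otimes\E^\vee)^{\otimes\rho}$. Since
$k-c(T-1)\geq c(\rho+1)$, the bundle $\mathcal{F}_{gk-2\rho}\otimes\lambda^{-c(T-1)}$ is generated over $U$ by global
sections. We can multiply these sections by $T-1$ sections of $\lambda^c$. Thus $\mathcal{F}_{gk-2\rho}$ has a global
section that takes any prescribed value at a given point of $U$ and vanishes at any $T-1$ other given points of $\B$.

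\subsection{End of the proof}

Let $T=T(g,n)$ and $k=2cT$. We prove that $n\leq gk$, which gives the theorem with $\gamma_g=1/(2cg)$. Assume that
$n>gk$.

The tuples $(Q_1,\dots,Q_T)$ with tautological sum form a countable union of closed subsets, and by the definition of
$T$ one of its irreducible components dominates the first factor. So there is a smooth variety $Z$ with morphisms
$\phi_1,\dots,\phi_T\colon Z\to\oM_{g,n}$ such that $\phi_1$ is dominant and the class $\sum_i[\phi_i(z)]$ does not
depend on $z$. A family of rationally equivalent zero-cycles on a smooth projective variety annihilates all holomorphic
forms of positive degree, see~\cite{mum} and~\cite[Chapter~10]{voi1}. Therefore
\begin{equation}\label{trace}
\sum_{i=1}^T\phi_i^*\omega_s=0
\end{equation}
for all global sections $s$ of $\mathcal{F}_j$. (To apply this result to the stack, take a Galois cover of $\oM_{g,n}$
by a smooth projective variety~\cite{bp}, choose $Z$ so that the $\phi_i$ lift to it, and sum the lifts over the Galois
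group.)

Put $\beta=\pi\circ\phi_1$, and let $I$ be the set of those $i$ for which $\tau\circ\pi\circ\phi_i=\tau\circ\beta$. After
shrinking $Z$, we may assume that $\phi_1$ is smooth with image in $\mathcal{M}_{g,n}$, that $\beta(Z)\subset U$, and that
$\pi(\phi_i(z))\neq\beta(z)$ for all $z$ and all $i\notin I$. After an \'etale base change we may also identify
$\pi\circ\phi_i$ with $\beta$ for $i\in I$.

Fix a general point $z\in Z$. Let $C$ be the curve $\beta(z)$, and let $V=H^1(C,\O_C)^{\oplus k}$ be the tangent space of
$\Pic^g(C)^k$ at any of its points. For $i\in I$, the differential of $\alpha\circ\phi_i$ restricts to a linear map
$\ker d_z\beta\to V$. For $i=1$ this map is surjective, since $C^g\to\Pic^g(C)$ is dominant. We choose its right inverse
and compose all our maps with it. This gives endomorphisms $A_i$ of $V$, $i\in I$, with $A_1=\Id$.

Let $0\leq\rho<T$. By Section~\ref{supply}, we can choose a section $s$ of $\mathcal{F}_{gk-2\rho}$ that has an arbitrary
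value at $\beta(z)$ and vanishes at $\pi(\phi_i(z))$ for all $i\notin I$. Then Equation~\eqref{trace} at the point $z$
implies that
\begin{equation}
\sum_{i\in I}\Lambda^{gk-2\rho}A_i=0.
\end{equation}
Now consider the $t=2|I|\leq 2T$ endomorphisms $\pm A_i$. The sum of their $j$-th exterior powers is zero for every odd
$j$. Since $gk$ is even, it is also zero for every even $j$ with $gk-2T<j\leq gk$. We have $\dim V=gk\geq t$, so this
contradicts Lemma~\ref{minors}. \qed

\subsubsection{Remark}
Pandharipande and Schmitt also consider the analogous number $T$ for the Hilbert scheme of $n$ points on a K3 surface.
They announce the bound $T\leq n+1$ and ask whether it is sharp~\cite[Section~1.6]{ps}. Here the lower bound is much
easier. Let $\phi_i$ be as above, and let $\sigma_i$ be the pull-back of the symplectic form under $\phi_i$. The analogue
of~\eqref{trace} says that $\sum_i\sigma_i^j=0$ for all $j\geq 1$. The forms $\sigma_i$ commute, so all their elementary
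symmetric functions vanish by Newton's identities, and hence $\sigma_1^T=0$. Since $\phi_1$ is dominant,
$\sigma_1^n\neq 0$. Therefore $T\geq n+1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
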